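\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cp}[1]{\mathbb{CP}^{#1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{Antiflips, monodromy, and Lagrangian pinwheels near the canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans and Urz\'ua found non-canonical symplectic forms on the quintic and on a Godeaux surface which contain Lagrangian pinwheels $L_{p,q}$ with $p$ unbounded. They asked whether this can happen close to the canonical class. We show that the two surfaces give opposite answers. On a smooth surface of degree $d\geq5$ in $\cp{3}$, a symplectic form near the canonical form contains unbounded pinwheels if and only if its class is not a multiple of $K$. On the quintic, each such form contains $L_{p,1}$ for every odd $p$. On a surface of general type with $b^+=1$, every pinwheel has length at most $6K^2+2$ for all forms whose class lies in an explicit neighbourhood of $K$.
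\end{abstract}

\section{Introduction}

\subsection{Setting and results}

The Wahl singularity $\frac{1}{p^2}(1,pq-1)$ has a smoothing whose Milnor fibre is a rational homology ball $B_{p,q}$. A symplectic 4-manifold contains a copy of $B_{p,q}$ precisely when it contains its skeleton, the {\em Lagrangian pinwheel} $L_{p,q}$ \cite{ESMarkov,KhoBounds}. The {\em length} $\ell$ of the pinwheel is the length of the continued fraction of $p^2/(pq-1)$. Bounding $\ell$ is equivalent to bounding $p$.

Evans and Smith \cite{ES} proved that $\ell\leq4K^2+7$ when $b^+>1$ and $[\omega]=K$. Evans and Urz\'ua \cite{EU} showed that the condition on $[\omega]$ cannot be dropped. They constructed forms on the quintic and on a simply-connected Godeaux surface which contain infinite {\em Mori sequences} of pinwheels. Their construction moves $[\omega]$ a definite distance from $K$. They asked whether this gap is real, or whether unbounded pinwheels occur closer to $K$ \cite[Remark 1.4]{EU}.

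For $\delta\geq2$, let $M_\delta$ be the Mori sequence $M(1,0;\delta+1,\delta)$, defined by
\[(p_1,q_1)=(1,0),\qquad(p_2,q_2)=(\delta+1,\delta),\]
\[(p_{k+2},q_{k+2})=\delta(p_{k+1},q_{k+1})-(p_k,q_k).\]
Note that $p_k\geq2k-1$. Our first theorem says that on hypersurfaces there is no gap at all.

\begin{Theorem}\label{thm:A}
Let $X\subset\cp{3}$ be a smooth surface of degree $d\geq5$, and let $\delta=2(d-4)$. There is a neighbourhood $\mathcal{V}$ of $K$ in $H^2(X;\RR)$ with the following property. If $\omega$ is a symplectic form which tames the complex structure and $[\omega]\in\mathcal{V}$, then the following are equivalent:
\begin{enumerate}
\item $[\omega]$ is not a multiple of $K$;
\item $(X,\omega)$ contains pinwheels $L_{p,q}$ with $p$ unbounded;
\item $(X,\omega)$ contains $L_{p,q}$ for every $(p,q)$ in $M_\delta$.
\end{enumerate}
\end{Theorem}

This applies to all K\"ahler forms with class near $K$, and to all closed 2-forms which are $C^0$-close to the canonical form $(d-4)\omega_{FS}|_X$. Our second theorem says that when $b^+=1$ the gap is real.

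\begin{Theorem}\label{thm:B}
Let $(X,\omega)$ be a closed symplectic 4-manifold with $b^+=1$, $b_1=0$, $K^2>0$ and $K\cdot[\omega]>0$. Suppose that
\[\frac{(K\cdot[\omega])^2}{[\omega]^2}<K^2+\epsilon_0,\qquad\text{where }\epsilon_0=10^{-41}.\]
Then every Lagrangian pinwheel in $X$ has length $\ell\leq6K^2+2$.
\end{Theorem}

The left-hand side equals $K^2$ when $[\omega]$ is a multiple of $K$, so the inequality defines an open cone around the canonical class. The topological hypotheses hold for every minimal surface of general type with $p_g=0$.

\begin{Remark}
To our knowledge, Theorem \ref{thm:B} is new even for $[\omega]=K$; the case $b^+=1$ was left open in \cite{ES}. By symplectic smoothing \cite[Section 5]{EU}, it also gives $\ell\leq6K^2+2$ for stable surfaces with $p_g=q=0$ and only Wahl singularities. Rana and Urz\'ua \cite{RU} proved the optimal bound $4K^2+1$ for non-rational stable surfaces with one Wahl singularity. For rational surfaces their bound contains an additional term, which they do not control in terms of $K^2$.
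\end{Remark}

\begin{Remark}
The local source of our pinwheels is the antiflip of \cite{EU}, which comes from the work of Hacking, Tevelev and Urz\'ua \cite{HTU}. We apply it to a conic, so our Mori sequences differ from those in \cite{EU}. The corresponding smooth embeddings appear in \cite{KhoBalls,PSU}, and the local model for $\delta=2$ is closely related to the pinwheels in $S^2\times S^2$ studied in \cite{AH}. Entov and Verbitsky \cite{EV} used the dynamics of the mapping class group to transport symplectic embeddings in tori and hyperk\"ahler manifolds, and we borrow that idea. Forms taming a varying complex structure are studied in \cite{Tolman,LiNing}. The proof of Theorem \ref{thm:B} starts from the rational blow-up, as in \cite{KhoBounds,ES}, and its hardest case corresponds to the ``long diagrams'' of \cite{RU}.
\end{Remark}

\begin{Remark}
We do not claim that $\epsilon_0$ or $6K^2+2$ is optimal. Theorem \ref{thm:A} does not extend to all surfaces with $b^+>1$. For example, any map from $B_{p,q}$ to a product of curves of genus at least two is null-homotopic, whereas $c_1(B_{p,q})\neq0$ for $p\geq2$ \cite{ESMarkov}. Such a product therefore contains no pinwheel with $p\geq 2$, for any symplectic form.
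\end{Remark}

\subsection{Idea of proof}

A conic $S$ in a surface of degree $d$ has $K\cdot S=\delta$. The Mori sequence appears when the symplectic area of $S$ is made slightly negative. We achieve this by moving along a ray $K+s\tau$, where $\tau^2=K\cdot\tau=0$ and $\tau\cdot S=-1$. The class $\tau$ is the sum of two vanishing cycles, and the product $\phi$ of their reflections is unipotent and fixes the ray.

If $\eta$ is small and $\eta\cdot\tau>0$, then the classes $\phi^m(K+\eta)$ drift along the ray in very small steps. They all represent the same symplectic manifold, and one of them lands where $S$ has small negative area. The main task is to construct the symplectic forms along the ray compatibly with $\phi$. We do this by degenerating to a quartic surface and using the Torelli theorem.

When $b^+=1$ there is no such $\tau$. We replace the pinwheel by a chain of spheres $C$. The arguments of \cite{ES,RU} use the positivity of the canonical class of the minimal model, which fails for rational surfaces. We use instead that $2K+C$ is always effective, and we bound the chain by computing the Zariski decomposition of this class.

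\subsection{Outline}

In Section \ref{sct:fillings}, we find Mori sequences in fillings of $L(n,1)$. In Section \ref{sct:tame}, we show how these fillings arise from forms taming a complex structure. We prove Theorem \ref{thm:A} in Section \ref{sct:hyp} and Theorem \ref{thm:B} in Section \ref{sct:bplus}; the latter is independent of the preceding sections. In Section \ref{sct:examples}, we return to the two examples of \cite{EU}.

\subsection{Notation}

We identify homology classes with their Poincar\'e duals. A chain of spheres with self-intersections $-b_1,\ldots,-b_r$ is written $[b_1,\ldots,b_r]$. In Sections \ref{sct:fillings}--\ref{sct:hyp}, we set $n=\delta+2\geq4$, and the group $\mu_n$ of $n$th roots of unity acts on $\CC^2$ by scalar multiplication.

\section{Fillings of $L(n,1)$}\label{sct:fillings}

\begin{Definition}
A {\em standard filling of radius $R$} is a compact symplectic manifold $(W,\omega)$ such that:
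\begin{itemize}
\item $W$ is diffeomorphic to the disc bundle of Euler number $-n$ over the sphere, and $K\cdot S=\delta$ for a generator $S$ of $H_2(W;\ZZ)$;
\item near $\partial W$, it is symplectomorphic to a neighbourhood of the boundary of $\{|z|\leq R\}/\mu_n$, with the form $dd^c|z|^2$.
\end{itemize}
\end{Definition}

Collapsing the Hopf circles in $\partial W$ gives a closed symplectic manifold with $b_2=2$. It contains a sphere of square $n$, whose area depends only on $R$ and whose complement is minimal. By McDuff's classification \cite{McDuff}, this pair is a sphere bundle over the sphere together with a section, and it is determined up to symplectomorphism by the cohomology class of the form. Hence {\em the interior of a standard filling is determined up to symplectomorphism by $R$ and $\int_S\omega$.}

\begin{Lemma}\label{lma:filling}
For each $R>0$ there is $\epsilon>0$ such that every standard filling of radius $R$ with $-\epsilon<\int_S\omega<0$ contains all the pinwheels of $M_\delta$.
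\end{Lemma}
\begin{proof}
It suffices to give one example for each small negative value of $\int_S\omega$. In the notation of \cite{EU}, let
\[\Pi=\Pi(1,0,\delta+1,\delta,1,a),\qquad a>0.\]
This polygon has a horizontal edge of length $a$ and unbounded edges in the directions $(0,1)$ and $(\delta+2,(\delta+1)^2)$. It is a truncation of the moment wedge of $\CC^2/\mu_n$, and it is the initial antiflip of the moment polygon of $\mathcal{O}(-n)$. By \cite[Sections 4.1--4.3]{EU}, the associated almost toric manifold $U_\Pi$ is diffeomorphic to $\mathcal{O}(-n)$, with $K\cdot S=\delta$ and $\int_S\omega=-(\delta+1)a$. Outside a compact set it agrees with $\CC^2/\mu_n$.

By \cite[Sections 3.3 and 3.5]{EU}, the polygon can be mutated to the right indefinitely. After $k-1$ mutations, the pinwheels $L_{p_k,q_k}$ and $L_{p_{k+1},q_{k+1}}$ are visible, and the compact edge has affine length
\[a_k=\frac{ap_1p_2}{p_kp_{k+1}}.\]
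The next mutation uses up a length $a_{k+1}$ of the right-hand edge. Since $p_k\geq2k-1$, the sum $\sum a_k$ is a finite multiple of $a$, even when $\delta=2$. So, for small $a$, all the mutations take place in the part of $U_\Pi$ bounded by $\{|z|=R\}/\mu_n$. This part is the required filling.
\end{proof}

\section{Tame classes}\label{sct:tame}

\subsection{Transport along paths}

Let $J$ be a complex structure on a closed 4-manifold $X$. We call $\alpha\in H^2(X;\RR)$ {\em tame} for $J$ if it contains a symplectic form taming $J$. Such forms make up a convex set, so by Moser's theorem they define a single symplectic manifold $(X,J,\alpha)$. We call $\alpha$ a {\em Mori class} for $J$ if it is tame and $(X,J,\alpha)$ contains all the pinwheels of $M_\delta$.

\begin{Lemma}\label{lma:transport}
Let $J_t$, $t\in[0,1]$, be a path of complex structures. The set of classes which are tame for every $J_t$ is open. If $\alpha$ is such a class, then $(X,J_0,\alpha)$ and $(X,J_1,\alpha)$ are symplectomorphic.
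\end{Lemma}
\begin{proof}
Taming is an open condition. We can therefore divide $[0,1]$ into finitely many closed intervals, on each of which a single form in the class $\alpha$ tames every $J_t$. These forms can be perturbed to represent any nearby class. The forms for adjacent intervals tame a common complex structure, so they are isotopic.
\end{proof}

In particular, if $\alpha$ is tame along a loop of surfaces with monodromy $g$, then $\alpha$ and $g\alpha$ define symplectomorphic manifolds.

For a class $\alpha$ on a K\"ahler surface, define
\begin{equation}\label{eq:norm}
\|\alpha\|^2=(\alpha^{2,0}+\alpha^{0,2})^2=2\max\left\{|\alpha\cdot[\Omega]|^2\ :\ \textstyle\int\Omega\wedge\bar\Omega=1\right\},
\end{equation}
where $\Omega$ runs over holomorphic 2-forms. Thus $(\alpha^{1,1})^2=\alpha^2-\|\alpha\|^2$.

The theorem of Buchdahl and Lamari \cite{Buchdahl,Lamari} says that a real $(1,1)$-class is K\"ahler if it has positive square and pairs positively with a K\"ahler class and with every curve. Adding the real part of a holomorphic 2-form to a K\"ahler form gives a taming form. We deduce:

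\begin{Lemma}\label{lma:tame}
On a smooth surface of degree $d\geq5$ with Picard number one, every class with $\alpha\cdot K>0$ and $\alpha^2>\|\alpha\|^2$ is tame.
\end{Lemma}

\subsection{Crossing the wall of a conic}

From now on, $\delta=2(d-4)$ and $H$ is the hyperplane class. A smooth conic $S$ in a smooth surface of degree $d$ has $K\cdot S=\delta$ and $S^2=-n$.

\begin{Lemma}\label{lma:wall}
Let $(X,J_t)$, $t\in[0,1]$, be a path of smooth surfaces of degree $d$, with Picard number one for $t<1$. Suppose that the Picard group of $(X,J_1)$ is generated by $H$ and a smooth conic $S$. Let $\alpha_0$ satisfy
\[\alpha_0\cdot K>0,\qquad\alpha_0\cdot S=0,\qquad\alpha_0^2>\|\alpha_0\|^2_{J_1}.\]
Then, for each $t<1$ close enough to $1$, there is a neighbourhood of $\alpha_0$ in which every $\alpha$ with $\alpha\cdot S<0$ is a Mori class for $J_t$.
\end{Lemma}
\begin{proof}
{\em Step 1: a form with a conical singularity.} We work first with $J_1$. The projection of $\alpha_0$ to the span of $H$ and $S$ is a positive multiple of $H+\frac2nS$. Hence, for small $\epsilon>0$, the class $\alpha_0^{1,1}-\epsilon S$ is positive on every curve, and so it contains a K\"ahler form $\kappa$. Let $\Omega$ be the holomorphic 2-form with $[\operatorname{Re}\Omega]=\alpha_0-\alpha_0^{1,1}$.

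By Grauert's theorem \cite{Grauert}, $S$ has a neighbourhood $N$ biholomorphic to a disc bundle in $\mathcal{O}(-n)$. So $N\setminus S$ is the quotient by $\mu_n$ of a punctured ball, with coordinates $z$. The form $dd^c\log|z|^2$ extends smoothly over $S$, and $\kappa$ is cohomologous on $N$ to a positive multiple of it. Since $H^1(N,\mathcal{O})=0$, we can write $\kappa=dd^c\varphi$ on $N\setminus S$, where $\varphi\to-\infty$ along $S$. Replace $\varphi$ by a regularised maximum of $\varphi$ and $|z|^2-A$, with $A$ large. This gives a K\"ahler form on $X\setminus S$ which equals $dd^c|z|^2$ near $S$ and $\kappa$ outside $N$.

Near $S$ we have $\Omega=g\,dz_1\wedge dz_2$. The function $g$ extends over the origin, and $\mu_n$-invariance forces $g(0)=0$. So $\Omega=d\gamma$ for an invariant form $\gamma=O(|z|^2)$. Cutting off $\gamma$ in the region $\varrho\leq|z|\leq2\varrho$ changes $\Omega$ by $O(\varrho)$. Take $\varrho$ small and add the real part of the resulting form to our K\"ahler form. We obtain a closed form $\omega'$ on $X\setminus S$ which tames $J_1$ and equals $dd^c|z|^2$ on $\{0<|z|\leq4R\}$, for some $R>0$.

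{\em Step 2: smoothing.} Let $t<1$ be close to $1$. Then $\rho=|z|^2$ is strictly plurisubharmonic for $J_t$ on $\{R\leq|z|\leq4R\}$. Every $J_t$-curve has positive square, so the negative definite domain $\{|z|<4R\}\subset N$ contains no compact $J_t$-curve. This domain is strictly pseudoconvex, hence Stein \cite{Grauert}, and it carries a strictly $J_t$-plurisubharmonic function $u$.

For small $\epsilon'>0$, take a regularised maximum of $\rho$ and $2R^2+\epsilon'u$ on $\{R\leq|z|\leq3R\}$, and extend it inwards by $2R^2+\epsilon'u$. The result is a strictly $J_t$-plurisubharmonic function $\rho_t$ on $\{|z|\leq3R\}$ which equals $\rho$ for $|z|\geq2R$. Fix a cut-off function $\chi$ equal to $1$ near $|z|=2R$ and to $0$ near $|z|=3R$, and define
\[\omega=\begin{cases}dd^c_t\rho_t&\text{on }\{|z|\leq2R\},\\ d\left(\chi\,d^c_t\rho+(1-\chi)\,d^c_1\rho\right)&\text{on }\{2R\leq|z|\leq3R\},\\ \omega'&\text{elsewhere.}\end{cases}\]
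Outside $\{|z|<2R\}$, this form converges to $\omega'$ as $t\to1$. So it tames $J_t$ when $t$ is close to $1$. It agrees with $\kappa+\operatorname{Re}\Omega$ outside $N$, so $[\omega]-\alpha_0$ is a multiple of $S$. It is exact near $S$, so $[\omega]=\alpha_0$. Moreover, $W=\{|z|\leq3R\}$ is a standard filling.

{\em Step 3: perturbation.} As $H^2(\partial W;\RR)=0$, there is a basis of $H^2(X;\RR)$ represented by forms which vanish near $\partial W$. Adding small multiples of these to $\omega$, we represent each $\alpha$ near $\alpha_0$ by a form which tames $J_t$ and makes $W$ a standard filling of radius $3R$. Now apply Lemma \ref{lma:filling}.
\end{proof}

\section{Surfaces in $\cp{3}$}\label{sct:hyp}

For a polynomial $F$ on $\CC^3$, write $A_F=\{F=0\}$. Let $\cU$ be the set of polynomials of degree at most $d$ whose homogenisation in degree $d$ defines a smooth surface $X_F$. Let $\cQ$ be the set of quartic polynomials $f$ for which the projective quartic $Y_f$ is smooth and transverse to the plane at infinity. The surfaces $A_f$ form a fibre bundle over $\cQ$.

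\subsection{Degeneration to a quartic}

Let $Z$ be a compact 2-cycle in the smooth part of $A_f$. It deforms to a cycle in $A_F$ for every $F$ close to $f$, and we call this cycle $Z$ too.

\begin{Lemma}\label{lma:semi}
Suppose that the quartic $Y_f$ has at worst nodes, and let $Y$ be its minimal resolution. Then $\limsup\|Z\|_{X_F}\leq\|Z\|_Y$ as $F\in\cU$ tends to $f$.
\end{Lemma}
\begin{proof}
Let $F_j\to f$, and let $\Omega_j$ attain the maximum in \eqref{eq:norm} on $X_{F_j}$. Near each smooth point of $A_f$, the surfaces $A_{F_j}$ are holomorphic graphs converging to $A_f$. The forms $\Omega_j$ are bounded in $L^2$. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic form $\Omega$ on the smooth part of $A_f$, with $\int\Omega\wedge\bar\Omega\leq1$. A square-integrable holomorphic 2-form extends across a divisor, so $\Omega$ extends to $Y$. Finally, $\int_Z\Omega_j\to\int_Z\Omega$.
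\end{proof}

\begin{Lemma}\label{lma:quartic}
There exist $f_0\in\cQ$, cycles $V,V'$ in $A_{f_0}$ with $V^2=V'^2=-2$ and $V\cdot V'=2$, and three paths $f_t$ starting at $f_0$, with the following properties. Each path lies in $\cQ$ for $t<1$. The cycle $Z=V+V'$ has $\|Z\|<1$ along each path, including its endpoint. The endpoints are:
\begin{enumerate}
\item a quartic with one node, lying in $\CC^3$, with vanishing cycle $V$;
\item a quartic with one node, lying in $\CC^3$, with vanishing cycle $V'$;
\item a quartic in $\cQ$ containing a smooth conic $S$ with $Z\cdot S=-1$.
\end{enumerate}
\end{Lemma}

In the first two cases $Z$ is orthogonal to the vanishing cycle. It can therefore be moved off the node, and its norm at the endpoint is taken on the resolution.

\begin{proof}
Write the K3 lattice as $U^3\oplus E_8(-1)^2$, with standard isotropic bases $u_i,u_i^*$ for the hyperbolic planes. Choose a root $v$ in $E_8(-1)$, and set
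\[h=u_1+2u_1^*,\qquad c=2u_1^*+u_2-u_2^*,\qquad\tau=u_2,\qquad v'=\tau-v.\]
Then $h^2=4$, $c^2=-2$, $h\cdot c=2$ and $\tau\cdot c=-1$. The classes $v,v'$ are roots in $h^\perp$ with $v\cdot v'=2$.

We have $h^\perp=\langle u_2,u_2^*\rangle\oplus L$, where $L$ has signature $(1,18)$. One component of the period domain of $h^\perp$ consists of the points
\[\sigma=\zeta+u_2^*-\tfrac12\zeta^2u_2,\qquad\zeta=x+iy\in L\otimes\CC,\]
with $y$ in one component of the positive cone. Since $\sigma\cdot\tau=1$ and $\sigma\cdot\bar\sigma=2y^2$, we have $\|\tau\|^2=1/y^2$. So the region $\cH=\{\|\tau\|<1\}$ is convex in the coordinate $\zeta$.

We use the Torelli theorems and the surjectivity of the period map \cite{Huybrechts}. We also use Saint-Donat's criterion \cite{SD}: if $h$ is nef and no isotropic algebraic class has degree $1$ or $2$, then $h$ maps the surface onto a quartic, contracting only the $(-2)$-curves orthogonal to $h$. Consider the space of $f\in\cQ$ equipped with a marking of $Y_f$ which takes the hyperplane class to $h$ and the period into $\cH$. Its period map is open, and its image is the complement in $\cH$ of a locally finite union of hyperplane sections. Its fibres are connected, since they parametrise choices of coordinates and of a scalar. Hence this space is connected. Choose a base point $f_0$ in it.

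Let $w=u_1^*-\frac12u_1\in L\otimes\RR$, so that $w^2=-1$. Then
\[\sigma\cdot v=\zeta\cdot v,\qquad\sigma\cdot v'=1-\zeta\cdot v,\qquad\sigma\cdot c=\tfrac12\left((\zeta+w)^2+3\right).\]
Each of these vanishes somewhere in $\cH$. For the first two, take $y$ large and orthogonal to $v$, with $x=0$ or $x=-v/2$. For the third, take $x=-w$ and $y^2=3$.

At very general points of the three zero sets, the Picard lattices are $\langle h,v\rangle$, $\langle h,v'\rangle$ and $\langle h,c\rangle$. None of them contains a nonzero isotropic vector. In the first two cases, the only roots orthogonal to $h$ are $\pm v$ or $\pm v'$, so we obtain a quartic with one node. Choose a general plane at infinity, and let $f_1$ be the affine equation. By simultaneous resolution, the smooth quartics $f_1+(1-t)$, for $t$ near $1$, have markings with period in $\cH$ and vanishing cycle $\pm v$ or $\pm v'$. In the third case there is no root orthogonal to $h$, and all curves have even degree. So the quartic is smooth, and $c$ is represented by a smooth conic.

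By connectedness, we can join each of these to $f_0$. Let $V,V'$ be the two vanishing cycles, transported to $A_{f_0}$ and oriented to represent $v,v'$. Then $Z$ represents $\tau$, and the lemma follows.
\end{proof}

\subsection{A segment of tame classes}

Write $r_v(x)=x+(x\cdot v)v$ for the reflection in a class $v$ of square $-2$.

\begin{Proposition}\label{prp:segment}
There exist $F_0\in\cU$, a number $s_1>0$, and classes $v,v'\in K^\perp\subset H^2(X_{F_0};\ZZ)$ with $v^2=v'^2=-2$, $v\cdot v'=2$ and $\tau:=v+v'\neq0$, such that:
\begin{enumerate}
\item[(a)] there are loops in $\cU$, based at $F_0$, with monodromies $r_v$ and $r_{v'}$, along which $K+s\tau$ is tame for all $0\leq s\leq s_1$;
\item[(b)] every class near $K+s_1\tau$ is a Mori class for $X_{F_0}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By Lemma \ref{lma:semi} and compactness, $\|Z\|<1$ along any path in $\cU$ which stays close enough to one of the paths of Lemma \ref{lma:quartic}. We construct three such paths, starting at a common point $F_0$ near $f_0$. Let $v,v'$ be the classes of $V,V'$ in $X_{F_0}$. They are orthogonal to $K$ because the cycles lie in the affine part.

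For the first path, Bertini's theorem gives $F_1$ arbitrarily close to $f_1$ such that $X_{F_1}$ has a node at the node of $f_1$, and no other singularity. Take the path $f_t+(F_1-f_1)$, perturbed to start at $F_0$ and to lie in $\cU$ for $t<1$. Near the node it is a small perturbation of $f_t$, so its vanishing cycle is $V$. Follow it almost to the end, circle the discriminant, and return. By the Picard--Lefschetz formula, this loop has monodromy $r_v$. The second path gives $r_{v'}$ in the same way.

The very general surface of degree $d$ containing the conic $S$ is smooth, with Picard group generated by $H$ and $S$. This is a theorem of Lopez \cite[Corollary II.3.8]{Lopez}; see also \cite[Theorem 1.1]{BN}. The polynomials of degree at most $d$ vanishing on $S$ form a linear space which contains the third endpoint $f_1$. So we can end our third path at such a surface. There $\tau\cdot S=-1$, and in particular $\tau\neq0$.

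By the Noether--Lefschetz theorem, the surfaces of Picard number greater than one form a countable union of proper subvarieties of $\cU$. A complex line not contained in this union meets it in a countable set. After a small perturbation, we may therefore assume that the Picard number is one along both loops, and along the third path apart from its endpoint.

The class $K+s\tau$ has square $K^2=d(d-4)^2$, and $\|K+s\tau\|=s\|\tau\|$. By Lemma \ref{lma:tame}, it is tame at all these points of Picard number one, provided that $0\leq s\leq(d-4)\sqrt d$. Since $d\geq5$, we have $\delta<(d-4)\sqrt d$. Thus $\alpha_0=K+\delta\tau$ satisfies the hypotheses of Lemma \ref{lma:wall} on the third path. Apply that lemma at some $t<1$, and then apply Lemma \ref{lma:transport} on $[0,t]$. We find that every $\alpha$ near $\alpha_0$ with $\alpha\cdot S<0$ is a Mori class for $X_{F_0}$. As $(K+s\tau)\cdot S=\delta-s$, any $s_1$ slightly larger than $\delta$ will do.
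\end{proof}

\subsection{The action of monodromy}

Let $\Gamma$ be the monodromy group of $\cU$, acting on $K^\perp\subset H^2(X_{F_0};\RR)$. Fix a Euclidean norm $|\cdot|$ on $K^\perp$.

\begin{Lemma}\label{lma:span}
There is a finite subset of $\Gamma$ such that each nonzero $\eta\in K^\perp$ satisfies $g\eta\cdot\tau>0$ for some $g$ in this subset.
\end{Lemma}
\begin{proof}
A smooth surface $x_3^d=P(x_0,x_1,x_2)$ is a cyclic cover of $\cp{2}$. Its deck transformations lie in the connected group $GL_4(\CC)$, so they give a finite subgroup $G\subset\Gamma$. This subgroup has no nonzero invariant vector in $K^\perp$.

Suppose that $g\eta\cdot\tau\leq0$ for all $g\in\Gamma$. Since $\sum_{\gamma\in G}\gamma g\eta=0$, all of these numbers vanish. The action of $\Gamma$ on $K^\perp$ is irreducible \cite[Chapter 3]{Voisin} and $\tau\neq0$, so $\eta=0$. Compactness of the unit sphere in $K^\perp$ now gives the finite subset.
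\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Clearly (3) implies (2), and (2) implies (1) by the theorem of Evans and Smith \cite{ES}. Assume (1). After rescaling, $[\omega]=K+\eta$, where $\eta\in K^\perp$ is small and nonzero.

The class $K$ is tame along every path in $\cU$. Apply Lemma \ref{lma:transport} to a path from $X$ to $X_{F_0}$, and to finitely many loops representing the elements in Lemma \ref{lma:span}. This multiplies $|\eta|$ by at most a fixed constant, and allows us to assume that $X=X_{F_0}$ and $\eta\cdot\tau>0$.

Let $\phi=r_vr_{v'}$. It fixes $K$ and $\tau$, and hence the segment
\[I=\{K+s\tau:0\leq s\leq s_1\}.\]
By Proposition \ref{prp:segment}(a) and Lemma \ref{lma:transport}, there is a neighbourhood $\mathcal{N}$ of $I$ such that, for $\alpha\in\mathcal{N}$, the classes $\alpha$ and $\phi^{\pm1}\alpha$ are tame and define symplectomorphic manifolds.

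Put $a=\eta\cdot\tau>0$ and $b=\eta\cdot v$. Direct calculation gives $\phi(\eta)=\eta+av+(a-b)\tau$, and then
\[\phi^m(K+\eta)=K+\eta+mav+(m^2a-mb)\tau\qquad(m\in\ZZ).\]
Let $m$ run through $0,1,2,\ldots$ if $b\leq0$, and through $0,-1,-2,\ldots$ otherwise. The coefficient of $\tau$ is $m^2a+|mb|$, which increases to infinity. Let $m_0$ be the first value at which it is at least $s_1$. Then $(|m_0|-1)^2a<s_1$, so
\[|m_0|a\leq a+\sqrt{s_1a}.\]
Moreover, the coefficient at $m_0$ exceeds $s_1$ by at most $2|m_0|a+|b|$.

It follows that all the classes $\phi^m(K+\eta)$, for $m$ between $0$ and $m_0$, lie within $O(|\eta|^{1/2})$ of $I$. The last one lies within $O(|\eta|^{1/2})$ of $K+s_1\tau$. The implied constants do not depend on $\eta$. So, for small $\eta$, all these classes lie in $\mathcal{N}$, and the last is a Mori class by Proposition \ref{prp:segment}(b). Hence $K+\eta$ is a Mori class.
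\end{proof}

\section{When $b^+=1$}\label{sct:bplus}

We will use the {\em light cone lemma}: if $b^+=1$, and two classes have positive symplectic area and nonnegative square, and one of them has positive square, then their product is positive.

\subsection{Chain pairs}

\begin{Definition}
Let $(Y,\omega)$ be a closed symplectic 4-manifold with $b^+=1$ and $b_1=0$. Let $C=C_1+\cdots+C_r$ be a possibly empty chain $[b_1,\ldots,b_r]$ of symplectic spheres, meeting positively and transversely, with all $b_i\geq2$. Write $\hat A$ for the projection of a class $A$ orthogonal to the $C_i$. We call $(Y,C)$ a {\em chain pair} if $\hat K^2>0$ and $\hat K\cdot[\omega]>0$.
\end{Definition}

Suppose that $r\geq1$. By adjunction, $(K+C)\cdot C=-2$ and $\hat K=K+C-\sum a_iC_i$, where the log discrepancies $a_i\in(0,1]$ are determined by
\[a_0=a_{r+1}=1,\qquad b_ia_i=a_{i-1}+a_{i+1}.\]
In particular, $a_1>1/b_1$. If the last $k$ spheres have square $-2$, then $a_r>k/(k+1)$. Define
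\[s=a_1+a_r,\qquad\lambda=K\cdot(K+C),\qquad\kappa=K\cdot C=\sum(b_i-2),\qquad D=2K+C.\]
Then
\begin{equation}\label{eq:numbers}
\hat K^2=\lambda-2+s,\qquad D^2=4\lambda-\kappa-2,\qquad D\cdot(K+C)=2\lambda-2.
\end{equation}
Since $s\leq2$, the integer $\lambda$ is positive. Also
\begin{equation}\label{eq:r}
r\leq b^-(Y)=9-K^2=9-\lambda+\kappa,
\end{equation}
and $D\cdot C_i=b_i-4+(\text{number of neighbours of }C_i)$.

After a small isotopy of the chain, we can choose a compatible almost complex structure $J$ which makes the $C_i$ holomorphic and is otherwise generic. A {\em curve} will mean an irreducible $J$-holomorphic curve. By transversality and adjunction, a curve of negative square is either some $C_i$ or an embedded $(-1)$-sphere.

A class is {\em effective} if it is a nonnegative combination of curves, and {\em nef} if it is nonnegative on every curve. By positivity of intersections, an effective class is nef if it is nonnegative on the curves of negative square, and in that case its own square is nonnegative.

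We need the following consequence of Taubes's theorem and the wall-crossing formula for $b^+=1$, $b_1=0$ \cite{Taubes,LiLiu}:
\begin{quote}
$(*)$ If $A$ is an integral class with $A\cdot(A-K)\geq0$ and $(K-A)\cdot[\omega]<0$, then $A$ is a sum of curves with nonnegative integer multiplicities.
\end{quote}
This applies to $D$, because $D\cdot(D-K)=2\lambda-2\geq0$ and $(K+C)\cdot[\omega]\geq\hat K\cdot[\omega]>0$. So $D$ is effective.

Let $\Sigma$ be a negative definite collection of curves, and write $A_\Sigma$ for the projection of $A$ orthogonal to them. If $A$ is a curve outside $\Sigma$, then $A_\Sigma-A$ is a nonnegative combination of curves in $\Sigma$. It follows that $D_\Sigma$ is effective.

\begin{Lemma}\label{lma:zariski}
If $A$ is a curve with $D_\Sigma\cdot A<0$, then $A_\Sigma^2<0$.
\end{Lemma}
\begin{proof}
Otherwise $A_\Sigma$ is nonnegative on $A$ and zero on $\Sigma$. It is supported on these curves, so it is nef. Then $D_\Sigma\cdot A=D\cdot A_\Sigma\geq0$.
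\end{proof}

\subsection{Reduction}

We call a chain pair, with its choice of $J$, {\em reduced} if every $(-1)$-curve $E$ satisfies $E\cdot C\geq2$. Equivalently, $D\cdot E\geq0$.

\begin{Lemma}\label{lma:reduce}
Any chain pair $(Y,C)$ can be blown down to a reduced chain pair $(Y',C')$ with
\[\hat K_Y^2\leq\hat K_{Y'}^2\leq(\hat K_Y\cdot[\omega])^2/[\omega]^2.\]
The first inequality is strict unless $(Y,C)$ is already reduced.
\end{Lemma}
\begin{proof}
Suppose that $E$ is a $(-1)$-curve with $E\cdot C\leq1$. Then $\hat K\cdot E$ equals $-1$ or some $-a_i$, so it is negative. The class $\hat E$ is effective, so the light cone lemma gives $\hat E^2<0$. Thus $C\cup E$ is negative definite.

Blow down $E$ symplectically, and then blow down $(-1)$-spheres in the chain until none remains. By negative definiteness, we obtain a possibly empty chain with all $b_i\geq2$. Identify the cohomology of the new manifold with a subspace of $H^2(Y;\RR)$. The new class $\hat K'$ is $\hat K-c\hat E$, where $c=(\hat K\cdot E)/\hat E^2>0$, and the new class $[\omega']$ is the projection of $[\omega]$. Hence
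\[\hat K'\cdot\hat K=\hat K'^2>\hat K^2,\qquad0<\hat K'\cdot[\omega']<\hat K\cdot[\omega],\qquad[\omega']^2\geq[\omega]^2.\]
So we have a new chain pair with smaller $b_2$. Choose a new $J$ and repeat until the pair is reduced. The upper bound follows from the inequality $\hat K^2[\omega]^2\leq(\hat K\cdot[\omega])^2$ on the final pair.
\end{proof}

\subsection{Bounding a reduced chain}

\begin{Proposition}\label{prp:bound}
Let $(Y,C)$ be a reduced chain pair with $r\geq1$. Suppose that
\[s\leq\tfrac12\qquad\text{or}\qquad1\leq s\leq1+\tfrac{1}{4\lambda+2}.\]
Then $\kappa\leq8\lambda-2$. If $s=1$, then $\kappa\leq6\lambda-3$.
\end{Proposition}
\begin{proof}
We have $s\leq7/6$, so not all the $b_i$ equal $2$. We divide into cases according to the ends of the chain.

{\bf Case 1: $b_1,b_r\geq3$.} If $r=1$, then $s=4/b_1$, so $b_1\geq4$. Hence $D\cdot C_i\geq0$ for all $i$, and $D$ is nef. From $D^2\geq0$ we get $\kappa\leq4\lambda-2$.

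{\bf Case 2: $b_1=b_r=2$.} Here $s>1$. Since $s\leq\frac12+\frac23$, we have $b_2,b_{r-1}\geq3$. If $r=3$, then $b_2=s/(s-1)\geq7$. Let $T=C_1+C_r$ and $C'=C-T$. As $D\cdot C_1=D\cdot C_r=-1$, the class $D-T$ is effective. Therefore so is
\[P=3K+2C'+T=\tfrac32(D-T)+\tfrac12C'+T.\]
It is zero on $C_1$ and $C_r$. On the other spheres it takes the values $b_i-2$ minus the number of neighbours in $T$, which are nonnegative.

For a $(-1)$-curve $E$ we have $P\cdot E=-3+E\cdot C+E\cdot C'$. This is nonnegative unless $E\cdot C'=0$ and $E\cdot T=2$. In that case the class $2E+(E\cdot C_1)C_1+(E\cdot C_r)C_r$ would be nef and would have product $-2$ with $D$, which is impossible. So $P$ is nef, and
\[0\leq P\cdot D=6\lambda-\kappa-2.\]

{\bf Case 3: exactly one end has square $-2$.} Here $s>\frac12$, so $s\geq1$. Reversing the chain if necessary, write it as $[b_1,\ldots,b_m,2,\ldots,2]$, with $b_1,b_m\geq3$ and with $k\geq1$ final $2$s. Let $C'=C_1+\cdots+C_m$. Label the spheres of the tail $T=C-C'$ as $T_1,\ldots,T_k$, starting from the free end $T_1=C_r$.

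If $m=1$ and $b_1=3$, then $s\geq5/4$, so this does not occur. Consequently $D\cdot C_m\geq1$. The only curve on which $D$ is negative is $T_1$. We have $D\cdot T_1=-1$ and $D\cdot T_j=0$ for $j>1$. Projecting orthogonally to the tail gives
\[D_T=2K+C'+\sum_{j=1}^k\frac{j}{k+1}T_j,\qquad D_T^2=D^2+\frac{k}{k+1}.\]
This class is nonnegative on every $C_i$. If it is nef, then the integer $D^2$ is nonnegative, and $\kappa\leq4\lambda-2$.

Otherwise there is a $(-1)$-curve $E$ with $D_T\cdot E<0$, and $E$ must meet $T$. By Lemma \ref{lma:zariski}, the collection $\Sigma=\{E,T_1,\ldots,T_k\}$ is negative definite. So $E\cdot T=1$, and $E$ meets $T_1$ or $T_k$. The inequalities $E\cdot C\geq2$ and $D_T\cdot E<0$ then give $E\cdot C'=1$. Let $C_i$, with $i\leq m$, be the sphere of $C'$ which meets $E$.

For $0\leq t\leq k$, let $e_t$ be the sum of $E$ and the $t$ spheres of $T$ nearest to $E$. These classes are pairwise orthogonal, have square $-1$, and span $\Sigma$. Thus
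\[A_\Sigma=A+\sum_t(A\cdot e_t)e_t,\qquad A_\Sigma^2=A^2+\sum_t(A\cdot e_t)^2.\]
Also, $D\cdot e_t$ is $-1$ if $e_t$ contains $T_1$, and $0$ otherwise.

We claim that $D_\Sigma$ is nef. Suppose that $A$ is a curve with $D_\Sigma\cdot A<0$. Then $A$ lies outside $\Sigma$ and meets $\Sigma$, and $A_\Sigma^2<0$ by Lemma \ref{lma:zariski}. This forces $A^2\leq-2$, so $A$ is $C_i$ or $C_m$. If $i<m$, then $D_\Sigma\cdot C_m=b_m-3\geq0$. So it remains to exclude $A=C_i$. We do this in two subcases.

{\em (a) $E$ meets $T_k$, and $k\geq2$.} Here $D_\Sigma=D-e_k$, and we find:
\[\begin{array}{lll}
i<m:&D_\Sigma\cdot C_i\geq b_i-4,&(C_i)_\Sigma^2=k+1-b_i;\\
i=m:&D_\Sigma\cdot C_i\geq b_i-5,&(C_i)_\Sigma^2=4k+1-b_i.
\end{array}\]
In neither row can both numbers be negative. So $D_\Sigma$ is nef. From $D_\Sigma^2=D^2+1\geq0$ we get $\kappa\leq4\lambda-1$.

{\em (b) $E$ meets $T_1$.} If $i=1$, then $\hat E=E+\sum a_jC_j$. This gives $\hat E^2=s-1\geq0$ and $\hat K\cdot\hat E=1-s\leq0$, contradicting the light cone lemma. So $1<i\leq m$. Now $D_\Sigma=D-e_1-\cdots-e_k$, and we find:
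\[\begin{array}{lll}
i<m:&D_\Sigma\cdot C_i=b_i-2-k,&(C_i)_\Sigma^2=k+1-b_i;\\
i=m:&D_\Sigma\cdot C_i=b_i-3-k,&(C_i)_\Sigma^2=k+4-b_i.
\end{array}\]
Again the two numbers cannot both be negative, so $D_\Sigma$ is nef. From $D_\Sigma^2=D^2+k\geq0$ we get
\begin{equation}\label{eq:k}
\kappa\leq4\lambda-2+k.
\end{equation}

To bound $k$, consider the cycle of spheres $Z=E+C_i+\cdots+C_r$. Adjunction gives $(K+Z)\cdot Z=0$, so $K+Z$ is effective by $(*)$. We have $(K+C)\cdot e_t=0$ for $t\geq1$, so $D_\Sigma\cdot(K+C)=2\lambda-2$. Since $D_\Sigma$ is nef and $C_1$ is disjoint from $\Sigma$,
\[0\leq D_\Sigma\cdot(K+Z)=2\lambda-2-\sum_{j<i}D_\Sigma\cdot C_j\leq2\lambda-2-(b_1-3).\]
Thus $b_1\leq2\lambda+1$, and
\[s>\frac{1}{2\lambda+1}+\frac{k}{k+1}.\]
The hypothesis on $s$ now gives $k\leq4\lambda$. If $s=1$, we get $k\leq2\lambda-1$. Substituting into \eqref{eq:k} gives the two stated bounds.

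In all the other cases we found $\kappa\leq4\lambda-1$, or else $s>1$ and $\kappa\leq6\lambda-2$. As $\lambda\geq1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $L_{p,q}\subset X$ be a pinwheel with $p\geq2$. Rationally blow up a small neighbourhood of it \cite{KhoBounds,ES}. This gives a chain pair $(Y,C)$, where $C$ is the Wahl chain of length $\ell$. Its invariants are
\[\hat K=K_X,\qquad s=1,\qquad\kappa=\ell+1,\qquad\lambda=K_X^2+1.\]
We have $\hat K\cdot[\omega_Y]=K_X\cdot[\omega]$, and we can make $[\omega_Y]^2$ as close to $[\omega]^2$ as we like. So Lemma \ref{lma:reduce} produces a reduced pair with
\[K_X^2\leq\hat K^2<K_X^2+\epsilon_0.\]

Suppose that the first inequality is strict. Then $\hat K^2$ is not an integer, so the chain of the reduced pair is nonempty. By \eqref{eq:numbers}, this pair has $s\in(0,\epsilon_0)\cup(1,1+\epsilon_0)$. As $K_X^2\leq9$, it has $\lambda\leq11$. Proposition \ref{prp:bound} and \eqref{eq:r} give $\kappa\leq86$ and $r\leq84$. The denominator of $s$ divides the determinant of the intersection matrix of the chain, whose absolute value is at most
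\[\prod b_i\leq2^r(3/2)^\kappa<10^{41}.\]
This contradicts the fact that the fractional part of $s$ lies in $(0,\epsilon_0)$.

Hence the original pair is reduced. Proposition \ref{prp:bound}, with $s=1$, gives $\ell+1\leq6(K_X^2+1)-3$, as required.
\end{proof}

\section{Examples}\label{sct:examples}

\subsection{The quintic surface}

Here $\delta=2$, and
\[M_2=\{(1,0),(3,2),(5,4),(7,6),\ldots\}.\]
The balls $B_{p,p-1}$ and $B_{p,1}$ are symplectomorphic. So every symplectic form close to the canonical one, whose class is not a multiple of $K$, contains $B_{p,1}$ for all odd $p$. By contrast, the canonical form itself contains $B_{p,1}$ only if $p\leq12$ \cite{ES}. We do not know what happens for large even $p$.

This is consistent with the distance computed in \cite[Section 4.3]{EU}, which is measured on a fixed antiflipped curve. In our proof, the area of a conic class does fall by more than $\delta$. However, that class is moved by a monodromy transformation which depends on $[\omega]$, and it becomes arbitrarily large as $[\omega]$ approaches $K$.

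\subsection{Godeaux surfaces}

Here $b^+=1$, $b_1=0$ and $K^2=1$. Let $\omega$ be a symplectic form with canonical class $K$ such that $0<K\cdot[\omega]$ and $(K\cdot[\omega])^2<(1+\epsilon_0)[\omega]^2$. By Theorem \ref{thm:B}, all its pinwheels have length at most $8$. So the forms with unbounded pinwheels constructed in \cite{EU} cannot be brought arbitrarily close to the canonical class, by that construction or by any other.

\begin{thebibliography}{99}

\bibitem{AH} N.~Adaloglou and J.~Hauber, Pinwheels in symplectic rational and ruled surfaces and non-squeezing of rational homology balls, arXiv:2503.16250.

\bibitem{BN} J.~Brevik and S.~Nollet, Noether--Lefschetz theorem with base locus, arXiv:0806.1243.

\bibitem{Buchdahl} N.~Buchdahl, On compact K\"ahler surfaces, {\em Ann. Inst. Fourier} 49 (1999).

\bibitem{EV} M.~Entov and M.~Verbitsky, Unobstructed symplectic packing for tori and hyper-K\"ahler manifolds, {\em J. Topol. Anal.} 8 (2016).

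\bibitem{ESMarkov} J.~D.~Evans and I.~Smith, Markov numbers and Lagrangian cell complexes in the complex projective plane, arXiv:1606.08656.

\bibitem{ES} J.~D.~Evans and I.~Smith, Bounds on Wahl singularities from symplectic topology, arXiv:1708.02268.

\bibitem{EU} J.~D.~Evans and G.~Urz\'ua, Antiflips, mutations, and unbounded symplectic embeddings of rational homology balls, arXiv:1807.06073.

\bibitem{Grauert} H.~Grauert, \"Uber Modifikationen und exzeptionelle analytische Mengen, {\em Math. Ann.} 146 (1962).

\bibitem{HTU} P.~Hacking, J.~Tevelev and G.~Urz\'ua, Flipping surfaces, {\em J. Algebraic Geom.} 26 (2017).

\bibitem{Huybrechts} D.~Huybrechts, {\em Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{KhoBounds} T.~Khodorovskiy, Bounds on embeddings of rational homology balls in symplectic 4-manifolds, arXiv:1307.4321.

\bibitem{KhoBalls} T.~Khodorovskiy, Smooth embeddings of rational homology balls, {\em Topology Appl.} 161 (2014).

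\bibitem{Lamari} A.~Lamari, Le c\^one k\"ahl\'erien d'une surface, {\em J. Math. Pures Appl.} 78 (1999).

\bibitem{LiLiu} T.-J.~Li and A.-K.~Liu, Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$, {\em J. Differential Geom.} 58 (2001).

\bibitem{LiNing} T.-J.~Li and S.~Ning, The spaces of K\"ahler and holomorphically tamed symplectic forms on closed 4-manifolds, arXiv:2607.18778.

\bibitem{Lopez} A.~F.~Lopez, Noether--Lefschetz theory and the Picard group of projective surfaces, {\em Mem. Amer. Math. Soc.} 89 (1991).

\bibitem{McDuff} D.~McDuff, The structure of rational and ruled symplectic 4-manifolds, {\em J. Amer. Math. Soc.} 3 (1990).

\bibitem{PSU} H.~Park, D.~Shin and G.~Urz\'ua, Simple embeddings of rational homology balls and antiflips, {\em Algebr. Geom. Topol.} 21 (2021).

\bibitem{RU} J.~Rana and G.~Urz\'ua, Optimal bounds for T-singularities in stable surfaces, arXiv:1708.02278.

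\bibitem{SD} B.~Saint-Donat, Projective models of K-3 surfaces, {\em Amer. J. Math.} 96 (1974).

\bibitem{Taubes} C.~H.~Taubes, SW $\Rightarrow$ Gr: from the Seiberg--Witten equations to pseudo-holomorphic curves, {\em J. Amer. Math. Soc.} 9 (1996).

\bibitem{Tolman} S.~Tolman, Non-Hamiltonian actions with isolated fixed points, arXiv:1510.02829.

\bibitem{Voisin} C.~Voisin, {\em Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\end{thebibliography}
\end{document}
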